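\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\rf}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\f}{\mathfrak f}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
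\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\title{A Pl\"ucker Inequality and the Numerical Rigidity\\ of Rational Homogeneous Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize all rational homogeneous varieties, together with their Borel--Weil linear systems, by one numerical equality. Let $D$ be a bracket generating distribution on a complex manifold, let $W$ be a finite-dimensional space of sections of a vector bundle $\cE$, and let $\kappa$ be the mean $D$-weighted order of vanishing of $W$ at a general point. On a compact curve through such a point, $\kappa$ times the minimal slope of $D$ is at most the maximal slope of $\cE$. We prove that equality, with positive slopes, on a single curve forces the osculating map of $W$ to be a standard homogeneous model in the sense of Doubrov, Machida and Morimoto, and we determine the models which occur. Nothing is assumed about the symbol. On a normal projective variety with $D$ and $\cE$ polystable, equality characterizes the rational homogeneous varieties, including those which are not locally rigid. We also show that on a compact manifold a constant symbol with reductive structure group is necessarily parabolic, and that the osculating map is then standard. As an application we obtain a sharp bound for the codimension of Fano manifolds of large index.

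\medskip
\noindent\emph{Key words:} extrinsic geometry; osculating map; Pl\"ucker formula; slope stability; rigidity of rational homogeneous varieties

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 53A55; 53C24; 14M17; 14J45; 14J60
\end{abstract}

\section{Introduction}

There are two ways to recognize a figure in a homogeneous space. One may compare its differential invariants with those of a model, or one may count. For curves in projective space both ways are classical. The rational normal curve is characterized locally by the vanishing of the Wilczynski invariants. It is also the only compact non-degenerate curve without inflection points, and by Pl\"ucker's formula this property is a relation between three integers: the degree, the genus and the dimension of the ambient space.

In higher dimensions the first way has been carried very far. Doubrov, Machida and Morimoto \cite{DMM} construct the complete invariants of an osculating map of constant symbol from a filtered manifold to a flag variety, and deduce that most rational homogeneous varieties are determined by their symbols. To apply such a theorem one must know beforehand that the symbol is constant and isomorphic to that of the model. Moreover, the conclusion can fail for projective spaces, for quadrics, and for the contact varieties of types $A$ and $C$.

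The aim of this paper is to carry out the second way for all rational homogeneous varieties. The only local datum we use is one rational number, computed from the dimensions of the osculating spaces. The constancy of the symbol, its algebraic type and the vanishing of the invariants are all conclusions, and no family is excluded. We work over $\C$, in the holomorphic category.

We now describe the results section by section.

In Section~\ref{sec2} we consider a connected complex manifold $M$, a distribution $D\subset TM$, a vector bundle $\cE$ and a subspace $W\subset H^0(M,\cE)$ of finite dimension $N$. We assume that at some point $D$ is bracket generating and $W$ generates $\cE$. One may think of $W$ as a linear system, or as the solution space of a linear differential equation of finite type. The order of vanishing of a section is measured by derivatives along $D$. Let $d_k$ be the dimension of the $k$-th graded piece of the resulting filtration of $W$ at a general point, and put
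\[
\kappa=\frac1N\sum_{k\ge0}k\,d_k .
\]
A point is \emph{ordinary} if $D$ is bracket generating there and the filtration has these generic dimensions. For a subvariety of $\PP^{N-1}$ with $D=TM$, the $k$-th osculating space at a general point has dimension $d_1+\dots+d_k$. In general the filtrations define an osculating map $\varphi$ to a flag variety of $V=W^*$.

Each symbol has a relative prolongation $\g\subset\mathfrak{gl}(V)$ and a homogeneous standard model $Y=G/G^0$. We call the symbol \emph{balanced} if the traceless grading element lies in a semisimple subalgebra of $\g$. We write $\mu_-$ and $\mu_+$ for the minimal and maximal Harder--Narasimhan slopes.

In Section~\ref{sec3} we prove the basic theorem. The manifold $M$ need not be compact or algebraic; it may be a small neighborhood of the curve.

\begin{mainthm}\label{thmA}
Let $c\colon C\to M$ be a holomorphic map from a compact Riemann surface whose image contains an ordinary point. Then
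\begin{equation}\label{eq:main}
\kappa\,\mu_-(c^*D)\le\mu_+(c^*\cE).
\end{equation}
Suppose that the two sides are equal and positive. Then, up to an element of $\GL(V)$, the map $\varphi$ is a submersion from a dense open subset of $M$ containing $c(C)$ to the standard model of a balanced symbol. Conversely, the standard model of every non-zero balanced symbol contains a curve on which the two sides are equal and positive.
\end{mainthm}

In Section~\ref{sec4} we pass to projective varieties. A \emph{polarization} of an $n$-dimensional variety will mean a product $H_1\cdots H_{n-1}$ of ample divisor classes. The \emph{standard distribution} of a rational homogeneous variety $S/P$ is the one defined by the component of degree $-1$ in the grading attached to $P$. It is the whole tangent bundle exactly when $S/P$ is Hermitian symmetric for the group $S$.

\begin{mainthm}[numerical rigidity]\label{thmB}
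Let $X$ be a polarized normal projective variety of positive dimension, $D\subset T_X$ a saturated subsheaf which is bracket generating at a general point, and $\cE$ a vector bundle. Let $W\subset H^0(X,\cE)$ generate $\cE$ at a general point and define a generically finite map to a Grassmannian. Then
\[
\kappa\,\mu_-(D)\le\mu_+(\cE).
\]
If equality holds and $D$ and $\cE$ are polystable, then $X$ is a rational homogeneous variety $S/P$, $D$ is its standard distribution, $\cE$ is a direct sum of irreducible homogeneous bundles, and $W=H^0(X,\cE)$.

Conversely, every $S/P$ has a polarization for which the standard distribution and all irreducible homogeneous bundles $\cE$ are polystable, and equality holds for $W=H^0(S/P,\cE)$ whenever this space is non-zero.
\end{mainthm}

This may be read as a converse to the Borel--Weil theorem. The smoothness of $X$ is part of the conclusion. One consequence is that a non-degenerate Fano manifold $X^n\subset\PP^{N-1}$ with Picard group generated by $\cO(1)$ and of index $\iota>(n+1)/2$ satisfies
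\[
N\le\frac{\iota(n+2)}{2\iota-n},
\]
with equality only for the irreducible Hermitian symmetric spaces of rank at most two.

In Section~\ref{sec5} we return to the hypothesis of constant symbol, now on a compact manifold and with no condition on slopes. Locally there are many symbols, and some of them carry large families of geometries. Compactness leaves only the standard parabolic models, as soon as the automorphism group $G_0$ of the symbol is reductive.

\begin{mainthm}\label{thmC}
Let $M$ be compact. Suppose that every point is ordinary, that $\varphi$ has constant symbol on the filtered manifold generated by $D$, and that $G_0$ is reductive. Then $M$ is a rational homogeneous variety and $\varphi$ is its standard embedding.
\end{mainthm}

We close the introduction with the works on which this paper depends or to which it is related. The recognition of homogeneous varieties by their fundamental forms or symbols is due to Griffiths--Harris \cite{GH}, Se-Ashi \cite{Se}, Hwang--Yamaguchi \cite{HY}, Landsberg \cite{La}, Landsberg--Robles \cite{LR} and Doubrov--Machida--Morimoto \cite{DMM}. Our reductions follow the scheme of \cite[Section~5]{DMM}. For $D=TM$ and a line bundle, the closures of the standard models are the Euler-symmetric varieties of Fu--Hwang \cite{FH}.

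The inequality itself, for a line bundle and a semistable tangent bundle, is a lemma of Lyu and Zhang \cite[Lemma~2.3]{LZ}, and our proof of \eqref{eq:main} is the same count of degrees. They use it to bound the number of sections, and show that their anticanonical bound is attained only by projective space. What is new here is the determination of all cases of equality, and the weighted setting, without which the non-symmetric homogeneous varieties are not seen.

Earlier extremal characterizations concern particular families: the Veronese varieties \cite{FKPT}, the Severi and Scorza varieties \cite{Zak}, and the twisted cubics over Jordan algebras \cite{PR}. For a smooth variety with stable tangent bundle $D=T_X$, Theorem~\ref{thmB} overlaps with what one obtains from the holonomy groups of Balaji--Koll\'ar \cite{BK} and the theorem of Hwang--Mok on irreducible reductive $G$-structures \cite{HM97}. We use neither of these. The Arakelov equality of Viehweg--Zuo \cite{VZ} is an analogue in negative curvature.

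We borrow three further ideas. Tensors of slope zero have constant algebraic type (Bogomolov \cite{Bo}). Curvature can be killed by positivity along compact curves \cite{HM97,BM}. An ample line bundle has no holomorphic connection along a non-zero distribution (Atiyah \cite{At}, see also \cite{Be}).

\section{Linear systems, symbols and slopes}\label{sec2}

\subsection{Osculating maps of linear systems}

Let $M$, $D$, $\cE$, $W$ and $V=W^*$ be as in the introduction. A section $s$ of a vector bundle has \emph{order at least $k$} at $x$ if
\[
\big(\xi_1\cdots\xi_j\langle e,s\rangle\big)(x)=0
\]
for all $j<k$, all local sections $\xi_i$ of $D$ and all local sections $e$ of the dual bundle. If $D$ is bracket generating at $x$, then the iterated brackets contain a local frame of $TM$. In that case a section of infinite order at $x$ vanishes identically.

By pairing with $W$, a local section $e$ of $\cE^*$ defines a $V$-valued function $\hat e$. Let $R_k(x)\subset V$ be spanned by the vectors $(\xi_1\cdots\xi_j\hat e)(x)$ with $j\le k$. This is the annihilator of the elements of $W$ of order greater than $k$. At a bracket generating point we therefore have $R_k(x)=V$ for large $k$.

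Let $M_0$ be the set of points where all $R_k(x)$ have maximal dimension. It is the complement of a proper analytic subset, so it is connected. Over $M_0$ the $R_k$ are vector bundles, $R_0\cong\cE^*$, and $\cV_k=R_k/R_{k-1}$ has rank $d_k$. Differentiation along $D$ gives a bundle map
\[
\theta\colon\ D\to\bigoplus_k\Hom(\cV_k,\cV_{k+1}),\qquad \theta(D)\cV_k=\cV_{k+1}.
\]

Fix a grading $V=V_0\oplus V_{-1}\oplus\cdots$ with $\dim V_{-k}=d_k$, and let $\phi$ be the flag formed by the subspaces $V_0\oplus\dots\oplus V_{-k}$. The \emph{osculating map} is
\[
\varphi\colon\ M_0\to\Flag(V,\phi),\qquad \varphi(x)=\{R_k(x)\}.
\]
Put $L=\GL(V)$. Its Lie algebra is graded, $\lf=\bigoplus\lf_j$, and we write $\lf^k=\bigoplus_{j\ge k}\lf_j$. The stabilizer of $\phi$ is $L_0\exp\lf^1$, where $L_0$ is the group of graded automorphisms. Let $E\in\lf_0$ act on $V_{-k}$ as the scalar $\kappa-k$. By the definition of $\kappa$, this is the grading element of trace zero.

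A \emph{frame} at $x$ is an element $g\in L$ with $g\phi=\varphi(x)$. It identifies $V_{-k}$ with the fibre of $\cV_k$, and turns $\theta$ into a linear map $\theta_g\colon D_x\to\lf_{-1}$. The bundle of frames carries the form $\omega=g^{-1}{\rm d}g$. If a tangent vector $\zeta$ of this bundle projects to $\xi\in D_x$, then
\begin{equation}\label{eq:omega}
\omega(\zeta)\equiv\theta_g(\xi)\mod\lf^0 .
\end{equation}

\subsection{Symbols and standard models}

By a \emph{symbol} we mean a subspace $\g_{-1}\subset\lf_{-1}$ such that $\g_{-1}V_{-k}=V_{-k-1}$ for all $k\ge0$. Let $\g_-=\bigoplus_{j<0}\g_j$ be the Lie algebra it generates, and set
\[
\g_j=\{A\in\lf_j\colon [A,\g_{-1}]\subset\g_{j-1}\},\qquad j\ge0 .
\]
Then $\g=\bigoplus\g_j$ is the relative prolongation of $\g_-$, denoted $\bar\g$ in \cite[Section~5.1]{DMM}. It contains $E$.

Let $G_0$ be the normalizer of $\g_{-1}$ in $L_0$, and put $G^0=G_0\exp(\g\cap\lf^1)$. The Lie algebra $\g$ is generated by algebraic subalgebras, so it is algebraic. Let $G$ be the product of the corresponding connected group with $G_0$. If $a\in G$ fixes $\phi$, then its $L_0$-component lies in $G_0$, and the remaining factor is a unipotent element of $G$. Hence the stabilizer of $\phi$ in $G$ is $G^0$.

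The \emph{standard model} is the connected manifold $Y=G\phi=G/G^0$, together with
\[
D_Y=G\times_{G^0}\g_{-1},\qquad \cE_Y=G\times_{G^0}V_0^*,\qquad V^*\subset H^0(Y,\cE_Y).
\]
The distribution $D_Y$ is bracket generating, and the osculating map of these data is the inclusion of $Y$ in $\Flag(V,\phi)$.

Let $\n$ be the Lie algebra of the unipotent radical of $G$. Choose a Levi decomposition $\g=\rf\oplus\n$ with $\rf$ reductive and $E\in\rf$. Both summands are graded. The form $\tr(AB)$ is non-degenerate on $\rf$, and its kernel on $\g$ is $\n$.

\begin{df}
The symbol is \emph{balanced} if $E$ lies in a semisimple subalgebra of $\g$. It is \emph{parabolic} if $\n_{-1}=0$.
\end{df}

\begin{lem}\label{lem:alg}
\begin{enumerate}\itemsep=0pt
\item[$(1)$] An element of $\lf$ which commutes with $\g_{-1}$ and annihilates $V_0$ is zero. If $[\n_1,\g_{-1}]=0$, then $\n_j=0$ for all $j>0$.
\item[$(2)$] If the symbol is parabolic, then $\n_j=0$ for all $j<0$, and $Y$ is a rational homogeneous variety $S/P$ with standard distribution $D_Y$. The bundle $\cE_Y$ is a direct sum of irreducible homogeneous bundles, and $V^*=H^0(Y,\cE_Y)$.
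\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion holds because $V_0$ generates $V$ under $\g_{-1}$. Elements of positive degree annihilate $V_0$, and $[\n_j,\g_{-1}]\subset\n_{j-1}$. The second assertion follows by induction on $j$.

(2) Put $\s=[\rf,\rf]$. We have $\g_{-1}=[\g_{-1},E]\subset\s$, so $\g_-$ is the negative part of $\s$. Let $S$ be the simply connected group of $\s$. The stabilizer of $\phi$ in $S$ is a parabolic subgroup $P$. The orbit $S\phi$ is thus compact and open in $Y$, hence equal to $Y$. Since $\s_{-1}$ generates $\s_-$, the grading of $\s$ is the one attached to $P$.

Decompose $V$ into irreducible $\rf$-modules. Each summand is graded, is irreducible over $\s$, and is generated by its intersection with $V_0$. This intersection is therefore the top eigenspace of $E$ in the summand, which is an irreducible $P$-module. The remaining assertions are the Borel--Weil theorem.
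\end{proof}

\subsection{Slopes}\label{ss:slopes}

We use the following standard facts on vector bundles over a compact Riemann surface \cite{HL}.
\begin{enumerate}\itemsep=0pt
\item[(S1)] The slopes $\mu_+$ and $\mu_-$ are additive under tensor products, and $\mu_+(\cF^*)=-\mu_-(\cF)$.
\item[(S2)] The kernel, image and cokernel of a map between semistable bundles of slope $\lambda$ are zero or semistable of slope $\lambda$.
\item[(S3)] If $\mu_+(\cF)\le\lambda$ and $\cF'\subset\cF$ is a subbundle of slope $\lambda$, then $\mu_+(\cF/\cF')\le\lambda$.
\end{enumerate}

On a normal projective variety with polarization $H_1\cdots H_{n-1}$ we use the restriction theorem of Mehta and Ramanathan \cite{MR}, in the form given in \cite{Mi}. It says that, given finitely many torsion-free sheaves, there are integers $m_i$ such that their Harder--Narasimhan filtrations restrict to the Harder--Narasimhan filtrations on a general complete intersection of members of the systems $|m_iH_i|$. We call such an intersection a \emph{general curve}. It avoids any prescribed subset of codimension two and meets every divisor.

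A reflexive sheaf is polystable if it is a direct sum of stable sheaves of the same slope. Every saturated subsheaf of that slope is then a direct summand.

\begin{lem}\label{lem:pol}
Let $\s$ be a semisimple Lie algebra graded by the eigenvalues of an element $E\ne0$, and let $S/P$ be the corresponding rational homogeneous variety, with $S$ simply connected. There are a polarization of $S/P$ and a number $m>0$ with the following property. If $U$ is a completely reducible $P$-module on which $E$ acts as a scalar $j$, then $S\times_PU$ is polystable of slope $-jm$.
\end{lem}

\begin{proof}
Every line bundle has the form $S\times_P\C_{-\lambda}$, and $\lambda\mapsto\lambda(E)$ is a rational linear form $\ell$ on divisor classes. The nef classes are those with $\lambda$ dominant. The inverse Cartan matrix of a simple Lie algebra has positive entries, so $\ell$ is positive on the non-zero nef classes. We claim that $\ell$ is a positive multiple of a polarization. This is clear if $n=\dim S/P$ equals $1$.

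Let $n\ge2$. As in \cite{LX}, we maximize $H^n$ over the simplex of real nef classes with $\ell(H)=1$. On the boundary $H^n=0$, since a nef class which is not ample comes from a homogeneous variety of smaller dimension. The maximum is thus attained at an ample class $H$, and there $H^{n-1}$ is a positive multiple of $\ell$. Rescale $H$ so that $H^{n-1}=\ell$. Take a rational class $H'$ near $H$. By the hard Lefschetz theorem the equation $H''H'^{\,n-2}=\ell$ has a unique solution $H''$. This solution is rational and near $H$, hence ample. This proves the claim, and with it the formula for the slope.

The maximal destabilizing subsheaf and the socle of a homogeneous bundle are $S$-invariant. Hence an irreducible homogeneous bundle is polystable, as observed by Ramanan \cite{Ra}.
\end{proof}

\section{Extremal curves and reductions}\label{sec3}

Throughout this section $c\colon C\to M$ is as in Theorem~\ref{thmA}, and
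\[
\mu=\mu_-(c^*D),\qquad \nu=\mu_+(c^*\cE).
\]
We call $c$ \emph{extremal} if $\kappa\mu=\nu>0$. In that case $\kappa>0$ and $\mu>0$.

\subsection{The Pl\"ucker inequality}

\begin{prop}\label{prop:ineq}
We have $\kappa\mu\le\nu$. If $c$ is extremal, then $c(C)\subset M_0$, and each non-zero $c^*\cV_k$ is semistable of slope $(k-\kappa)\mu$.
\end{prop}

\begin{proof}
The set $c^{-1}(M_0)$ has finite complement in $C$, and $c^*R_k$ extends from it to a subbundle $\bar R_k$ of $C\times V$. By continuity $R_k(c(t))\subset\bar R_k(t)$ for all $t$. Put $\bar\cV_k=\bar R_k/\bar R_{k-1}$. By the Leibniz rule, the formula $\xi_1\otimes\dots\otimes\xi_k\otimes e\mapsto\xi_1\cdots\xi_k\hat e$ defines a bundle map
\[
p_k\colon\ c^*\big(D^{\otimes k}\otimes\cE^*\big)\to\bar\cV_k
\]
on all of $C$, and this map is generically surjective. Its source has minimal slope $k\mu-\nu$ by (S1). Hence
\begin{equation}\label{eq:deg}
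\deg\bar\cV_k\ge\deg(\operatorname{im}p_k)\ge d_k(k\mu-\nu).
\end{equation}
The degrees on the left add up to $\deg(C\times V)=0$. This gives $0\ge N(\kappa\mu-\nu)$.

If $c$ is extremal, all the inequalities \eqref{eq:deg} are equalities. Then each $p_k$ is surjective at every point. By induction $R_k(c(t))=\bar R_k(t)$ for all $k$ and $t$, so $c(C)\subset M_0$. Finally, $\bar\cV_k$ has slope $k\mu-\nu=(k-\kappa)\mu$, and every quotient of it has at least this slope.
\end{proof}

From now until the end of Section~\ref{ss:bal} we assume that $c$ is extremal.

\subsection{A vanishing principle}

The next lemma carries information from the curve to the whole manifold.

\begin{lem}\label{lem:van}
Let $\cF$ be a vector bundle on a connected open set containing $c(C)$, and let $s$ be a section of $\cF$. Suppose either that $\mu_+(c^*\cF)<0$, or that $\mu_+(c^*\cF)\le0$ and $s$ vanishes at one point of $c(C)$. Then $s=0$.
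\end{lem}

\begin{proof}
A non-zero section of $c^*\cF$ spans a line subbundle whose degree is the number of its zeros. So in both cases $c^*s=0$.

Suppose that $s$ has order at least $k\ge1$ at all points of $c(C)$. At these points the expression $\xi_1\cdots\xi_k\langle e,s\rangle$ is then tensorial in $\xi_1,\dots,\xi_k,e$. It defines a holomorphic section of $c^*(D^{*\otimes k}\otimes\cF)$. This bundle has maximal slope at most $-k\mu<0$, so the section is zero, and $s$ has order at least $k+1$ along $c(C)$. Thus $s$ has infinite order at an ordinary point, and it vanishes identically.
\end{proof}

\subsection{Constancy of the symbol}

\begin{prop}\label{prop:const}
There are a symbol $\g_{-1}$ and an open set $M'\supset c(C)$, the complement of an analytic subset of $M_0$, such that every $x\in M'$ has a frame $g$ with $\theta_g(D_x)=\g_{-1}$.
\end{prop}

\begin{proof}
Let $r$ be the rank of $D$. The reductive group $\Gamma=\GL(r)\times L_0$ acts on $B=\Hom(\C^r,\lf_{-1})$, and $\theta$ is a section of the associated bundle
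\[
\mathcal B=D^*\otimes\bigoplus_k\Hom(\cV_k,\cV_{k+1})
\]
over $M_0$. By Proposition~\ref{prop:ineq} and (S1) we have $\mu_+(c^*\mathcal B)=0$.

Let $Z\subset B$ be a closed $\Gamma$-invariant algebraic cone. Choose $m$ such that $Z$ is the zero set of the space $I$ of forms of degree $m$ vanishing on $Z$. Evaluating these forms on $\theta$ gives a section of the bundle associated with $I^*$. This section vanishes exactly where $\theta$ lies in $Z$. Since $I^*$ is a direct summand of $B^{\otimes m}$, the bundle has $\mu_+\le0$ on $C$. By Lemma~\ref{lem:van}, either $\theta$ lies in $Z$ at all points of $M_0$, or it does so at no point of $c(C)$.

Let $O\subset B$ be the orbit given by $\theta$ at one point of $c(C)$. It is stable under non-zero scalars. Taking $Z=\overline O$, we find that $\theta$ lies in $\overline O$ everywhere. Taking $Z=\overline O\setminus O$, we find that $\theta$ lies in $O$ along $c(C)$. We let $M'$ be the set where $\theta$ lies in $O$.
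\end{proof}

Let $Q(0)\to M'$ be the bundle of the frames in Proposition~\ref{prop:const}. Its structure group is $G_0\exp\lf^1$. Every rational $G_0$-module $U$ therefore defines a vector bundle $\underline U$ on $M'$.

We call $U$ \emph{good} if, for each eigenvalue $j$ of $E$ on $U$, the corresponding eigenspace defines a bundle whose pull-back to $C$ is semistable of slope $-j\mu$. By (S1) and (S2), the class of good modules is closed under duals, sums and tensor products. It is also closed under kernels, images and cokernels of equivariant maps.

\begin{lem}\label{lem:good}
The modules $V$, $\lf$, $\g$ and $\n$ are good.
\end{lem}

\begin{proof}
For $V$, and hence for $\lf$, this is Proposition~\ref{prop:ineq}. The bundle $c^*\underline{\g_{-1}}$ is a quotient of $c^*D$, so its slope is at least $\mu$. It is also a subbundle of $c^*\underline{\lf_{-1}}$, which is semistable of slope $\mu$. Hence $\g_{-1}$ is good. For $j>1$ the module $\g_{-j}$ is the image of the iterated bracket $\g_{-1}^{\otimes j}\to\lf_{-j}$. For $j\ge0$ the module $\g_j$ is the kernel of $\lf_j\to\Hom(\g_{-1},\lf_{j-1}/\g_{j-1})$. Finally, $\n$ is the kernel of the map $\g\to\g^*$ given by the trace form.
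\end{proof}

\subsection{Reductions}

We now reduce $Q(0)$ as in \cite[Section~5]{DMM}, but we differentiate only along $D$. At each step the structure function vanishes for reasons of slope. For this reason we need no invariant complementary subspaces, and no information on the nilpotent approximation of $D$.

Put $G(k)=G^0\exp\lf^{k+1}$. We construct inductively principal $G(k)$-subbundles $Q(k)\subset Q(0)$ over $M'$ with the following property.
\begin{enumerate}
\item[$(*)_k$] If a tangent vector $\zeta$ of $Q(k)$ projects into $D$, then $\omega(\zeta)\in\g+\lf^k$.
\end{enumerate}
The property $(*)_0$ follows from \eqref{eq:omega}.

Suppose that $Q(k)$ has been constructed. Let $g\in Q(k)$ lie over $x$, and let $\xi\in D_x$. Lift $\xi$ to a tangent vector $\zeta$ of $Q(k)$ at $g$, and let
\[
\chi_g(\xi)\in(\g+\lf^k)/(\g+\lf^{k+1})=\lf_k/\g_k
\]
be the class of $\omega(\zeta)$. This class does not depend on the lift, because the Lie algebra of $G(k)$ lies in $\g+\lf^{k+1}$.

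Write $a\in G(k)$ as $a=a_0u\exp A$, with $a_0\in G_0$, $u\in\exp(\g\cap\lf^1)$ and $A\in\lf^{k+1}$. Right translation by $a$ changes $\omega$ to $\Ad(a)^{-1}\omega$. The factor $u$ preserves $\g$ and acts trivially on $\lf^k/\lf^{k+1}$. For $y\in\lf^{-1}$ we have
\[
\Ad(\exp A)^{-1}y\equiv y+[y_{-1},A_{k+1}]\mod\lf^{k+1},
\]
where subscripts denote homogeneous components. Therefore
\begin{equation}\label{eq:chi}
\chi_{ga}(\xi)=\Ad(a_0)^{-1}\chi_g(\xi)+[\theta_{ga}(\xi),A_{k+1}]\mod\g_k .
\end{equation}
Consider the bundle map
\[
\partial\colon\ \underline{\lf_{k+1}/\g_{k+1}}\to D^*\otimes\underline{\lf_k/\g_k},\qquad(\partial A)(\xi)=[\theta(\xi),A].
\]
It is injective on every fibre, by the definition of $\g_{k+1}$. By \eqref{eq:chi}, the function $\chi$ defines a holomorphic section of its cokernel.

On $C$ the source of $\partial$ is zero or has slope $-(k+1)\mu$, and the target has $\mu_+\le-(k+1)\mu$. This follows from Lemma~\ref{lem:good} and (S1). By (S3) the cokernel has negative maximal slope on $C$. Lemma~\ref{lem:van} shows that the section vanishes on all of $M'$.

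It now follows from \eqref{eq:chi} that $Q(k+1)=\{g\in Q(k)\colon\chi_g=0\}$ has a holomorphic section near every point of $M'$. For $g\in Q(k+1)$, the frame $ga$ lies in $Q(k+1)$ if and only if $A_{k+1}\in\g_{k+1}$, that is, $a\in G(k+1)$. So $Q(k+1)$ is a principal $G(k+1)$-bundle, and it satisfies $(*)_{k+1}$. This completes the induction.

For large $k$ we obtain a principal $G^0$-bundle $Q$ on which $\omega(\zeta)\in\g$ whenever $\zeta$ projects into $D$.

\begin{prop}\label{prop:flat}
After a translation by an element of $L$, all frames in $Q$ belong to $G$. Then $\varphi\colon M'\to Y$ is a submersion which maps $D$ onto $D_Y$, and $\cE=\varphi^*\cE_Y$ on $M'$.
\end{prop}

\begin{proof}
The map $M'\to L/G$ sending $x$ to $gG$, where $g\in Q_x$, is well defined and holomorphic. Its differential vanishes on $D$. It is therefore constant near an ordinary point, and hence on the connected manifold $M'$. This gives the first assertion.

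Thus $\varphi(M')\subset Y$ and $\cE^*\cong R_0=\varphi^*\cE_Y^*$. By \eqref{eq:omega}, the differential of $\varphi$ maps each $D_x$ onto the fibre of $D_Y$. So every local section of $D_Y$ is $\varphi$-related to a local section of $D$. Their iterated brackets are $\varphi$-related as well. Since $D_Y$ is bracket generating, $\varphi$ is a submersion.
\end{proof}

\subsection{The symbol is balanced}\label{ss:bal}

\begin{prop}\label{prop:bal}
We have $E\in[\rf,\rf]$.
\end{prop}

\begin{proof}
Let $U$ be a $G$-module which is good as a $G_0$-module. Since $Q\subset M'\times G$, the bundle $Q\times_{G^0}U$ is trivial. The eigenvalues of $E$ define a filtration of this bundle with associated graded bundle $\underline U$. Taking degrees on $C$ gives $\mu\tr(E|_U)=0$.

Every composition factor of the $G$-module $V$ is a direct summand of one of the good modules $\n^iV/\n^{i+1}V$, where $\n^i$ denotes the $i$-th associative power. So $E$ has trace zero on each such factor. As a $\g$-module, the factor is a sum of irreducible modules which are conjugate under $G_0$, and $G_0$ centralizes $E$. Hence $E$ has trace zero on every composition factor of the $\g$-module $V$.

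Write $E=E'+z$, with $E'\in[\rf,\rf]$ and $z$ central in $\rf$. On each composition factor $z$ acts as a scalar and $E'$ has trace zero. All these scalars therefore vanish. As $z$ is semisimple, $z=0$.
\end{proof}

\subsection{Conclusion and examples}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The inequality and the description of the extremal case are Propositions~\ref{prop:ineq}, \ref{prop:const}, \ref{prop:flat} and~\ref{prop:bal}.

For the converse, let $\s\subset\g$ be a semisimple subalgebra containing $E\ne0$. The orbit $S\phi\subset Y$ is the rational homogeneous variety $S/P$ defined by $E$. The restrictions of $D_Y$ and $\cE_Y$ to this orbit come from the completely reducible $P$-modules $\g_{-1}$ and $V_0^*$. On these modules $E$ acts as $-1$ and $-\kappa$. By Lemma~\ref{lem:pol} the two bundles are polystable of slopes $m$ and $\kappa m$. All points of $Y$ are ordinary, so a general curve in $S/P$ is extremal.
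\end{proof}

\begin{ex}\label{ex:cone}
For a hypersurface in $\PP^{n+1}$ which is not linear, with $D=TM$, we have $(d_k)=(1,n,1)$ and $\kappa=1$. The standard models are open subsets of quadrics. Thus a hypersurface is part of a quadric as soon as it contains one compact curve, through a point where the second fundamental form is non-zero, with $\mu_-(TM|_C)=\deg C$. By contrast, the local symbol of a smooth quadric is shared by all hypersurfaces with non-degenerate second fundamental form.

The quadric may be singular. On the cone over a conic, the tangent bundle restricts to a plane section as $\cO(2)\oplus\cO(2)$, so this section is extremal. The symbol of the cone is balanced but not parabolic.
\end{ex}

\begin{ex}
Let $M$ be a contact threefold, and let $W$ be the $8$-dimensional solution space of an equation of $\mathfrak{sl}(3)$-type, as in \cite[Section~6.5]{DMM}. Then $(d_k)=(1,2,2,2,1)$ and $\kappa=2$. Such equations have non-trivial local deformations. If, however, $2\mu_-(c^*D)=\deg c^*\cE>0$ on one compact curve through an ordinary point, then the equation is the standard one.
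\end{ex}

\section{Numerical rigidity of rational homogeneous varieties}\label{sec4}

\subsection{Polystability and the unipotent radical}

Example~\ref{ex:cone} shows that equality alone does not give a homogeneous projective variety. We show that polystability removes the part of $\n$ which is responsible for this.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $M\subset X$ be the set of smooth points at which $D$ is a subbundle. Its complement has codimension at least two. Let $C\subset M$ be a general curve. It contains an ordinary point, so Proposition~\ref{prop:ineq} gives the inequality. The map to the Grassmannian is not constant on $C$. Hence $\deg\bar R_0<0$, and \eqref{eq:deg} with $k=0$ gives $\mu_+(\cE)>0$.

Suppose that equality holds and that $D$ and $\cE$ are polystable. Then $C$ is extremal and Section~\ref{sec3} applies. The set $M'$ is now Zariski open. It contains $C$, so its complement in $X$ has codimension at least two. The submersion $\varphi\colon M'\to Y$ is generically finite, hence \'etale. Thus $D=\varphi^*D_Y$ and $\cE=\varphi^*\cE_Y$ on $M'$, and $\g$ acts by infinitesimal automorphisms on $M'$, $D$ and $\cE$. Fix $x_0\in C$. We may assume that $\varphi(x_0)=\phi$.

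\smallskip
\emph{Step} 1. Put $\mathfrak a=[\n_1,\g_{-1}]\subset\n_0$. We prove that $\mathfrak a=0$.

Let $(\cF,U)$ be either $(D,\g_{-1})$ or $(\cE^*,V_0)$. Then $U$ is the fibre of $\cF$ at $x_0$, and $E$ acts on $U$ as a scalar. The Lie algebra $\g$ acts on $H^0(M',\End\cF)$. For $A\in\g_0$ and a section $b$, we have
\[
(A\cdot b)(x_0)=[A|_U,b(x_0)].
\]
In particular $E\cdot b$ vanishes at $x_0$. The bundle $\End\cF$ is semistable of degree zero on $C$, so Lemma~\ref{lem:van} gives $E\cdot b=0$. The kernel of the action is thus an ideal containing $E$. It contains $\g_1$ and $\g_{-1}$, and hence $\mathfrak a$. We conclude that $b(x_0)$ commutes with $\mathfrak a$ for every endomorphism $b$ of $\cF$.

The submodule $U'=\mathfrak aU$ is the image of an equivariant map $\n_1\otimes\g_{-1}\otimes U\to U$, so it is good. Suppose that $U'\ne0$. The algebraic subbundle $\underline{U'}\subset\cF|_{M'}$ extends to a saturated subsheaf of $\cF$ on $X$. Computing on $C$, we see that this subsheaf has the same slope as $\cF$. By polystability it is the image of a projection $b$. Since $b(x_0)$ is a projection onto $U'$ which commutes with $\mathfrak a$, we get
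\[
U'=b(x_0)\,\mathfrak aU=\mathfrak a\,b(x_0)U=\mathfrak aU'.
\]
This contradicts Engel's theorem, because $\n_0$ acts on $U$ by nilpotent operators. So $\mathfrak a$ commutes with $\g_{-1}$ and annihilates $V_0$. By Lemma~\ref{lem:alg}(1), $\mathfrak a=0$.

\smallskip
\emph{Step} 2. Lemma~\ref{lem:alg}(1) now gives $\n_j=0$ for $j>0$. By Proposition~\ref{prop:bal}, the element $E$ lies in a semisimple subalgebra, which acts on $\n$. Hence
\[
\sum_j j\dim\n_j=\tr(\operatorname{ad}E|_\n)=0 .
\]
It follows that $\n_j=0$ for $j<0$ as well. So the symbol is parabolic, and Lemma~\ref{lem:alg}(2) describes $Y=S/P$, $D_Y$, $\cE_Y$ and $W$.

\smallskip
\emph{Step} 3. Since $X$ is normal, the vector fields on $M'$ given by $\s$ extend to elements of $H^0(X,T_X)$, which is the Lie algebra of $\Aut(X)$. The simply connected group $S$ therefore acts on $X$. The isotropy algebra of $x_0$ is that of $P$. The orbit of $x_0$ is thus a copy of $S/P$; it is complete and has dimension $\dim X$, so it is all of $X$. By equivariance $\varphi$ extends to an isomorphism $X\cong Y$. The reflexive sheaves $D$ and $\cE$ agree with $D_Y$ and $\cE_Y$ outside codimension two, and hence everywhere.

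\smallskip
For the converse, let $E$ be the grading element attached to $P$, and take the polarization of Lemma~\ref{lem:pol}. Let $\cE$ be irreducible with $W=H^0(S/P,\cE)\ne0$. Then $V=W^*$ is an irreducible $\s$-module, and the fibre of $\cE^*$ at the origin is the top eigenspace of $E$ in $V$. As $\s_{-1}$ generates $\s_-$, the space $R_k$ at the origin is the sum of the top $k+1$ eigenspaces. Since $E$ has trace zero, its top eigenvalue is $\kappa$. So $D$ and $\cE$ have slopes $m$ and $\kappa m$.
\end{proof}

\subsection{Fano varieties of large index}

Theorem~\ref{thmB} can be used with no local information at all, because a lower bound for $\kappa$ follows from $n$ and $N$ alone.

\begin{cor}\label{cor:fano}
Let $X^n\subset\PP^{N-1}$ be a non-degenerate normal variety with hyperplane class $H$. Suppose that $T_X$ is polystable with respect to $H^{n-1}$ and that $\iota=-K_XH^{n-1}/H^n$ is greater than $n/2$. Then
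\[
N\le\frac{\iota(n+2)}{2\iota-n}.
\]
Equality holds exactly for the following varieties, where $\mathbb S_{10}$ is the spinor tenfold and $\mathbb{OP}^2$ is the Cayley plane.
\[
\begin{array}{c|ccccccc}
X&\PP^n&v_2(\PP^n)&\PP^a\times\PP^a&Q^n&\Gr(2,m)&\mathbb S_{10}&\mathbb{OP}^2\\ \hline
n&n&n&2a&n&2m-4&10&16\\
\iota&n+1&(n+1)/2&a+1&n&m&8&12\\
N&n+1&\binom{n+2}2&(a+1)^2&n+2&\binom m2&16&27
\end{array}
\]
The hypotheses hold whenever $X$ is smooth, its Picard group is generated by $H$, and $\iota>(n+1)/2$.
\end{cor}

\begin{proof}
Take $D=T_X$ and let $W$ be the space of linear forms. Then $d_0=1$ and $d_1=n$, so Theorem~\ref{thmB} gives
\[
\frac{n+2(N-n-1)}N\le\kappa\le\frac n\iota .
\]
This is the stated bound. If it is attained, then $d_k=0$ for $k>2$, and $X$ is a Hermitian symmetric space embedded by a complete linear system.

Write $X=\prod X_i$, with $X_i$ irreducible of rank $r_i$, and let $H$ have multidegree $(m_i)$. The largest $k$ with $d_k\ne0$ is $\sum m_ir_i$; see \cite{LM} for the osculating spaces. The condition $\sum m_ir_i\le2$ leaves the varieties in the table and the Segre varieties $\PP^a\times\PP^b$. For the latter, the two summands of the tangent bundle have slopes $(a+1)H^n/n$ and $(b+1)H^n/n$, so $a=b$. Conversely, the varieties in the table have polystable tangent bundles and attain the bound.

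The last assertion is a theorem of Hwang and Mok \cite{HM99,Hw}, recalled in the introduction of \cite{Ka}: a Fano manifold of Picard number one, with very ample fundamental divisor and index greater than $(n+1)/2$, has stable tangent bundle.
\end{proof}

The table contains the four Severi varieties of \cite{Zak}, although no assumption on secant varieties has been made. Under such assumptions, Ionescu and Russo \cite{IR} had shown that large index implies small codimension.

\section{Compact extrinsic geometries of constant symbol}\label{sec5}

In this section $M$ is compact of dimension $n\ge1$ and $M_0=M$. We assume that $\varphi$ has constant symbol in the sense of \cite{DMM}. This means that $D$ generates a tangential filtration $\f$, and that there is a symbol $\g_{-1}$ such that, for some frame $g$ at each point $x$, the map $\theta_g$ extends to an isomorphism of graded Lie algebras $\gr\f_x\to\g_-$. In particular $\varphi$ is an immersion and $\dim Y=n$. As before, these frames form a principal bundle $Q(0)$ with group $G_0\exp\lf^1$.

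\subsection{The symbol is parabolic}

\begin{prop}\label{prop:atiyah}
If $G_0$ is reductive, then $\n=0$.
\end{prop}

\begin{proof}
The space $\n_0$ is an ideal of $\g_0$ consisting of nilpotent elements, so $\n_0=0$. By Lemma~\ref{lem:alg} it is enough to show that $\n_{-1}=0$. Let $D'\subset D$ be the subbundle associated with $\n_{-1}$.

The line bundle $\Lambda=\bigotimes_k\det(V/R_k)$ is the pull-back of an ample bundle by the immersion $\varphi$, so $c_1(\Lambda)^n\ne0$. It is associated with a character of $G_0$. Let $\tau\in\g_0^*$ be the differential of this character. We shall construct a holomorphic connection on $\Lambda$ along $D'$.

For $A\in\lf_1$ define $\partial A\in\Hom(\g_{-1},\lf_0)$ by $(\partial A)(v)=[v,A]$. On $\Hom(\g_{-1},\g_0)$ consider the $G_0$-equivariant map
\[
\Psi(\gamma)=\tau\circ\gamma|_{\n_{-1}}\in\n_{-1}^* .
\]
The intersection of $\Hom(\g_{-1},\g_0)$ with $\partial\lf_1$ is $\partial\g_1$. The map $\Psi$ vanishes there, since $[\n_{-1},\g_1]\subset\n_0=0$. As $G_0$ is reductive, $\Psi$ extends to an equivariant map on $\Hom(\g_{-1},\lf_0)$ which vanishes on $\partial\lf_1$.

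Choose local holomorphic sections $g_i$ of $Q(0)$, with $g_j=g_ia_{ij}\exp A_{ij}$, where $a_{ij}$ takes values in $G_0$ and $A_{ij}$ in $\lf^1$. Use $\theta_{g_i}$ to identify $D$ with $\g_{-1}$. The $\lf_0$-component of $g_i^{-1}{\rm d}g_i$, restricted to $D$, then becomes a function $\gamma_i$ with values in $\Hom(\g_{-1},\lf_0)$. On overlaps we have
\[
\gamma_j=a_{ij}^{-1}\cdot\gamma_i+\partial(A_{ij})_1+\big(a_{ij}^{-1}{\rm d}a_{ij}\big)\circ\theta_{g_j}^{-1}.
\]
Put $\sigma_i=\Psi(\gamma_i)\circ\theta_{g_i}$, a local section of $D'^*$. The properties of $\Psi$ give
\[
\sigma_j-\sigma_i=\tau\big(a_{ij}^{-1}{\rm d}a_{ij}\big)\big|_{D'} .
\]

The cocycle $\tau(a_{ij}^{-1}{\rm d}a_{ij})$ represents a non-zero multiple of $c_1(\Lambda)$ in $H^1(M,\Omega^1)$ \cite{At}. We have shown that its image in $H^1(M,D'^*)$ is zero. It therefore comes from $H^1(M,(TM/D')^*)$, and its $n$-th power comes from $H^n(M,\wedge^n(TM/D')^*)$. If $D'\ne0$, the last group is zero, which contradicts $c_1(\Lambda)^n\ne0$.
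\end{proof}

\subsection{Vanishing of the invariants}

We use the main theorem of Doubrov, Machida and Morimoto \cite[Section~5]{DMM}, for $L=\GL(V)$. It gives a canonical reduction $Q\subset Q(0)$ to the group $G^0$ under two conditions.
\begin{enumerate}\itemsep=0pt
\item[(C1)] The subspace $\g\subset\lf$ has a $G^0$-invariant graded complement.
\item[(C2)] In positive degrees, the image of the coboundary map $\partial\colon\lf/\g\to\Hom(\g_-,\lf/\g)$ has a $G^0$-invariant graded complement. Here $G^0$ acts on $\g_-$ through $\g_-\cong\g/(\g\cap\lf^0)$.
\end{enumerate}
For holomorphic data the reduction is defined by holomorphic equations, so it is holomorphic.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{prop:atiyah} the group $G$ is reductive, and by Lemma~\ref{lem:alg}(2) the model $Y$ is rational homogeneous. The trace form is non-degenerate on $\g$, so its orthogonal complement $\g^\perp$ satisfies (C1).

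Condition (C2) follows from Kostant's argument \cite{Ko}. The trace form identifies $\Hom(\g_-,\g^\perp)$ with $(\g\cap\lf^1)\otimes\g^\perp$, and the map $\partial^*(Z\otimes u)=[Z,u]$ is graded and $G^0$-equivariant. Choose a Hermitian form on $V$ invariant under a maximal compact subgroup of $G$ containing $\exp({\rm i}\mathbb RE)$. Then $\partial^*$ is the adjoint of $\partial$, so $\ker\partial^*$ is the required complement.

Let $Q$ be the resulting reduction. The subspace $\Ad(g)\g\subset\lf$, for $g\in Q_x$, depends only on $x$. The orthogonal projection onto this subspace, with respect to the trace form, is a holomorphic map $M\to\End(\lf)$. Since $M$ is compact, this map is constant. Hence on $Q$ the form $\omega$ takes values in the normalizer of $\g$.

This normalizer equals $\g$. Indeed, it is graded. An element $A$ of degree $j\ne0$ in it satisfies $jA=[E,A]\in\g$, and an element of degree zero lies in $\g_0$ by definition.

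Therefore the coset $gG$ is constant on $Q$, and after a translation $\varphi$ maps $M$ to $Y$. It is an immersion between compact connected manifolds of the same dimension, and $Y$ is simply connected. Hence it is an isomorphism.
\end{proof}

\subsection{Inflection divisors}

Theorem~\ref{thmC} gives a second form of Pl\"ucker's formula, in which stability of the tangent bundle is replaced by a condition at a general point.

Let $X^n\subset\PP^{N-1}$ be a non-degenerate projective manifold with hyperplane class $H$. Take $D=T_X$, and let $s_1,\dots,s_N$ be a basis of linear forms. In local coordinates consider the determinants $\det(\partial^{\alpha_i}s_j)$ in which exactly $d_k$ of the multi-indices $\alpha_i$ have length $k$. A determinant with more than $d_0+\dots+d_k$ rows of order at most $k$ vanishes identically. So our determinants transform as the components of a tensor, the \emph{Wronskian}
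\[
w\in H^0\Big(X,\ \bigotimes_k\wedge^{d_k}\big(\Sym^k\Omega^1\big)\otimes\cO(NH)\Big).
\]
It is non-zero exactly on $M_0$. There it is the product of the Pl\"ucker vectors of the fundamental forms.

\begin{cor}
Suppose that the $\SL(T_xX)$-orbit of $w(x)$ is closed for general $x$. Then a positive multiple of $\kappa K_X+nH$ is linearly equivalent to an effective divisor. This divisor is non-zero unless $X$ is a Hermitian symmetric space embedded by a complete linear system.
\end{cor}

\begin{proof}
An $\SL(n)$-invariant form $f$ of degree $m>0$ gives a section $f(w)$ of the line bundle of class $\frac{mN}n(\kappa K_X+nH)$. Invariants separate a non-zero closed orbit from the origin, so some $f(w)$ is non-zero. This proves the first assertion.

Suppose that the divisor of this section is zero. Then $w(x)$ is semistable at every point, and in particular $M_0=X$. The ratios of invariants of equal degree, with a power of $f$ as denominator, are holomorphic functions on $X$ and hence constant. So all the points $[w(x)]$ lie in one fibre of the projective invariant-theoretic quotient. This fibre contains a unique closed orbit. The set of $x$ for which $[w(x)]$ lies in that orbit is closed and dense, so it is all of $X$.

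Thus the symbol is constant. The group $G_0$ is the product of the scalars and the stabilizer of $[w(x)]$ in $\GL(T_xX)$. It is reductive by Matsushima's criterion. Now apply Theorem~\ref{thmC} and Lemma~\ref{lem:alg}(2).
\end{proof}

For a curve this divisor is the classical inflection divisor, and for a hypersurface it is the Hessian divisor.

\begin{ex}
The reductivity of $G_0$ cannot be omitted from Theorem~\ref{thmC}. Let $M\subset\PP(W)$ be any non-linear projective manifold. Take $D=TM$ and $\cE=(W\otimes\cO)/\cO(-1)$. Then $R_0$ is a bundle of hyperplanes in $V$, and $R_1=V$. All $n$-dimensional subspaces of $\lf_{-1}=\Hom(V_0,V_{-1})$ are conjugate under $L_0$, so the symbol is constant. The group $G_0$ is a proper parabolic subgroup of $L_0$.

Here $\cE$ has rank greater than one. We do not know whether reductivity can be omitted for line bundles, that is, in the simplest case, whether a projective manifold with isomorphic fundamental forms at all points must be homogeneous.
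\end{ex}

\end{document}
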